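\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title[Time-periodic solutions near monotone vortices]{A Short Construction of Time-Periodic Solutions\\ Near Monotone Vortices in Linearized 2D Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro and Lear proved that, for large $n$, the vortex $(1+r^2)^{-1}$ is a limit in $C^\alpha$, $0<\alpha<1$, of non-increasing profiles whose linearized Euler equations have an $n$-fold symmetric rotating solution.

We give a short elementary proof, valid for every $n\geq2$ and also in the Lipschitz norm. We fix the frequency first, solve the radial equation outward from the origin, and cut the vortex at a radius where the solution fits an irrotational exterior. A shooting argument with the same ingredients treats a plateau on any prescribed interval, which includes the original profiles, and also gives smooth profiles.
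\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The vorticity $\omega$ of an ideal incompressible fluid in the plane obeys
\[
\partial_t\omega+\mathbf u[\omega]\cdot\nabla\omega=0,\qquad
\mathbf u[\omega](\mathbf x)=\frac1{2\pi}\int_{\R^2}\frac{(\mathbf x-\mathbf y)^\perp}{|\mathbf x-\mathbf y|^2}\,\omega(\mathbf y)\,d\mathbf y .
\]
Each radial vorticity $\varpi(r)$ is a steady state. In polar coordinates, the linearization at $\varpi$ is
\begin{equation}\label{linear}
\partial_tw+u_r[w]\,\varpi'+\Omega\,\partial_\theta w=0,
\end{equation}
where $u_r[w]$ is the radial component of $\mathbf u[w]$ and
\begin{equation}\label{Omega}
\Omega(r):=\frac1{r^2}\int_0^rs\,\varpi(s)\,ds=\int_0^1\tau\,\varpi(\tau r)\,d\tau
\end{equation}
is the angular velocity of the vortex. By a \emph{profile} we mean a non-increasing Lipschitz function $\varpi$ on $[0,\infty)$ that tends to zero at infinity. We look for profiles close to
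\[
\varpi_0(r):=(1+r^2)^{-1}
\]
for which \eqref{linear} has a non-radial, time-periodic solution.

\subsection{Motivation and background}

Kelvin \cite{Kelvin} found that the edge of a circular vortex patch carries undamped rotating waves. Smooth, strictly decreasing vortices with enough decay behave differently. For these, Bedrossian, Coti Zelati and Vicol \cite{BCV} proved inviscid damping and axisymmetrization for \eqref{linear}, once the translation modes are removed.

The passage between the two regimes has long been studied in physics. A wave of angular speed $\lambda$ is damped through the vorticity gradient at its critical radius, where $\Omega=\lambda$, and it can survive if the gradient vanishes there. This idea goes back to Briggs, Daugherty and Levy \cite{BDL}; see also Schecter et al.\ \cite{Schecter}. Balmforth, Llewellyn Smith and Young \cite{BLY} treat a smooth vortex as a compact core, which carries a Kelvin mode, plus a weak skirt. Turner, Gilbert and Bassom \cite{TGB} study numerically the neutral modes of Gaussian vortices flattened around one radius.

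The theorem that we reprove is due to Castro and Lear \cite[Theorem 1.1]{CL}. They flatten $\varpi_0$ on a short interval around $r=1$ and determine the angular speed through an expansion in the length of that interval. This requires Frobenius analysis on both sides of the plateau, estimates for the difference between the perturbed and limiting solutions, and a fixed point argument. We know of no other proof. They also observe that the results of Garc\'ia, Hmidi and Mateu \cite{GHM} give rotating solutions of the nonlinear equation near $\varpi_0\mathbf 1_{[0,R]}$. That truncation is close to $\varpi_0$ in $L^\infty$, but its jump rules out any H\"older estimate.

Our proof uses the continuous truncation $(\varpi_0-\varpi_0(R))_+$ and takes $R$ as the unknown. Inside the disc of radius $R$, truncating only changes $\Omega$ by a constant, which can be absorbed into $\lambda$. We therefore solve one linear initial value problem, for the \emph{unperturbed} vortex, and read $R$ off its solution. A suitable $R$ exists because $\int_0 dx/x$ diverges. No expansion or spectral theory is needed.

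The tools are classical. The formulation \eqref{hneq} below is taken from \cite{CL}, and the Volterra equation \eqref{volterra} also appears there. The explicit solution $r(\Omega-\lambda)$ for $n=1$, used in Section \ref{s:plateau}, is well known; see \cite[Section 2.2]{BCV}. In galactic dynamics, the behavior of a steady state at the edge of its support is likewise known to decide whether undamped oscillations occur \cite{HRSS}. None of the cited results is used in our proofs.

\subsection{Statement of the main result}

Let $n\geq2$ be an integer. The function
\begin{equation}\label{wave}
w(r,\theta,t)=h(r)\,\varpi'(r)\cos\big(n(\theta-\lambda t)\big),
\end{equation}
taken to be zero where $r\notin\supp\varpi'$, solves \eqref{linear} provided that
\begin{equation}\label{hneq}
\big(\lambda-\Omega(r)\big)h(r)-\frac1n\int_0^\infty\varpi'(s)K_n\Big(\frac rs\Big)h(s)\,ds=0,\qquad r\in\supp\varpi',
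\end{equation}
where
\[
K_n(x):=\tfrac12\min\{x^{n-1},x^{-n-1}\}.
\]
Moreover, every profile satisfies
\begin{equation}\label{K1}
\Omega(r)=\int_0^\infty|\varpi'(s)|\,K_1\Big(\frac rs\Big)\,ds .
\end{equation}
Both facts are checked in the appendix. In the notation of \cite{CL}, $\Omega=-c$. We write
\[
\|g\|_{C^\alpha}:=\sup|g|+\sup_{r\neq s}\frac{|g(r)-g(s)|}{|r-s|^\alpha},
\]
so that $\alpha=1$ gives the Lipschitz norm.

\begin{theorem}\label{main}
Let $n\geq2$, $\alpha\in(0,1]$ and $\e>0$. There are a non-increasing profile $\varpi_\e\in W^{1,\infty}([0,\infty))$ with
\[
\|\varpi_0-\varpi_\e\|_{C^\alpha}\leq\e,
\]
a function $h\in C^\infty(\supp\varpi_\e')$ and a number $\lambda>0$ such that \eqref{hneq} holds for $\varpi=\varpi_\e$. The corresponding function \eqref{wave} is a non-trivial rotating solution of \eqref{linear}.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{CL} is the case of large $n$ and $\alpha<1$. The extension to $n\geq2$ is indicated there on the basis of numerical checks.
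\end{remark}

The profile that we construct for Theorem \ref{main} is flat on a half-line, whereas the one in \cite{CL} is flat on a short interval. Our second result shows that the plateau can be put anywhere. For $\chi:[0,\infty)\to[0,1]$, define the profile
\[
\varpi_\chi(r):=-\int_r^\infty\chi(s)\,\varpi_0'(s)\,ds .
\]

\begin{theorem}\label{plateau}
Let $0<a<b<\infty$ and $S=[0,a]\cup[b,\infty)$.
\begin{enumerate}
\item Let $\varpi=\varpi_\chi$ with $\chi=\mathbf 1_S$. For every $n\geq2$, equation \eqref{hneq} has a solution with $\lambda\in(\Omega(b),\Omega(a))$, $h\in C^\infty(S)$, $h\not\equiv0$ and $h=O(r^{-n-1})$ at infinity.
\item Given $n\geq2$ and $\eta\in(0,a)$, the same conclusion holds for this $n$ and some smooth $\chi$ that vanishes exactly on $[a,b]$ and equals $1$ outside $[a-\eta,b+\eta]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\chi=1$ outside an interval of length $\ell\leq1$. Since $|\varpi_0'|\leq1$, the function $g=\varpi_0-\varpi_\chi$ satisfies $|g|\leq\ell$ and $|g(r)-g(s)|\leq\min\{\ell,|r-s|\}$. Hence $\|g\|_{C^\alpha}\leq2\ell^{1-\alpha}$. With $a=1-\ell/2$ and $b=1+\ell/2$, part (1) therefore proves the theorem of \cite{CL} for the profiles used there, and for all $n\geq2$ at once. We do not recover their asymptotic expansion of $\lambda$. Part (2) shows that, for $\alpha<1$, the profile in Theorem \ref{main} can be taken $C^\infty$. The existence of $C^k$ examples was anticipated in \cite{CL}.
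\end{remark}

Theorem \ref{main} is proved in Sections \ref{s:analysis} and \ref{s:main}. Section \ref{s:plateau} is needed only for Theorem \ref{plateau}.

\section{Analysis of equation \eqref{hneq}}\label{s:analysis}

\subsection{An initial value problem}

Given a function $V$, consider the Volterra equation
\begin{equation}\label{volterra}
f(r)=1-\frac1{2n}\int_0^r\Big(1-\frac{s^{2n}}{r^{2n}}\Big)V(s)f(s)\,ds,
\end{equation}
and set
\begin{equation}\label{F}
F(r):=1-\frac1{2n}\int_0^rV(s)f(s)\,ds .
\end{equation}

\begin{lemma}\label{l:volterra}
Let $I$ be $[0,\rho]$ or $[0,\infty)$, and let $V\in L^1(I)$. Then \eqref{volterra} has a unique bounded continuous solution on $I$, and $V\mapsto f$ is continuous from $L^1(I)$ to $L^\infty(I)$. We have $f(0)=F(0)=1$ and, for $r>0$,
\begin{gather}
(r^{2n}f)'=2n\,r^{2n-1}F,\label{id1}\\
f'(r)=-\frac1{r^{2n+1}}\int_0^rs^{2n}V(s)f(s)\,ds=-\int_0^1\tau^{2n}V(\tau r)f(\tau r)\,d\tau.\label{id2}
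\end{gather}
\end{lemma}

\begin{proof}
Write \eqref{volterra} as $f+T_Vf=1$ in the space of bounded continuous functions. The kernel of $T_V$ is supported in $s\leq r$ and bounded by $|V(s)|$. Thus $\|T_V^k\|\leq\|V\|_{L^1}^k/k!$, and $1+T_V$ is invertible. The inverse is continuous in $V$ because $\|T_V-T_{\tilde V}\|\leq\|V-\tilde V\|_{L^1}$. The two identities follow by differentiating \eqref{volterra}.
\end{proof}

\subsection{The condition at infinity}

Equation \eqref{hneq} now reduces to one scalar condition.

\begin{lemma}\label{l:reduction}
Let $\varpi$ be a profile, and suppose that $|\Omega-\lambda|$ is bounded away from zero on $\supp\varpi'$. Let $f$ and $F$ correspond to
\begin{equation}\label{V}
V:=-\frac{\varpi'}{\Omega-\lambda}\ \text{ on }\supp\varpi',\qquad V:=0\ \text{ elsewhere}.
\end{equation}
If $F(\infty)=0$, then
\[
h(r):=\frac{r^{n-1}f(r)}{\Omega(r)-\lambda}
\]
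solves \eqref{hneq}. It is smooth on every closed interval in $\supp\varpi'$ on which $\varpi$ is smooth.
\end{lemma}

\begin{proof}
Note that $V\in L^1(0,\infty)$, since $\varpi'\in L^1(0,\infty)$. The hypothesis says that $1=\frac1{2n}\int_0^\infty Vf$. Substituting this for the leading $1$ in \eqref{volterra} gives
\[
f(r)=\frac1{2n}\int_0^\infty\min\Big\{1,\frac{s^{2n}}{r^{2n}}\Big\}V(s)f(s)\,ds .
\]
Multiply by $r^{n-1}$. Since $\frac12r^{n-1}\min\{1,s^{2n}/r^{2n}\}=s^{n-1}K_n(r/s)$ and $s^{n-1}Vf=-\varpi'h$, the result is \eqref{hneq}.

If $\varpi$ is smooth on a closed interval in $\supp\varpi'$, then so are $\Omega$ and $V$, by \eqref{Omega}. By \eqref{id2}, $f\in C^k$ on that interval implies $f\in C^{k+1}$ there. In both formulas one uses the second expression if the interval contains $0$, and the first otherwise.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

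\subsection{The choice of the radius}

The angular velocity $\Omega_0$ of $\varpi_0$ is smooth and decreases strictly from $1/2$ to $0$. Let $\mu:=\frac14\min\{\e,1\}$, define $r_*>0$ by $\Omega_0(r_*)=\mu$, and put
\[
V:=-\frac{\varpi_0'}{\Omega_0-\mu}\geq0\qquad\text{on }[0,r_*).
\]
Since $\varpi_0'(r_*)<0$ and $\Omega_0(r)-\mu\leq C(r_*-r)$, this function is not integrable near $r_*$. Lemma \ref{l:volterra}, applied on $[0,\rho]$ for every $\rho<r_*$, defines $f$ and $F$ on $[0,r_*)$.

We claim that $F(R)=0$ for some $R\in(0,r_*)$. Otherwise $F>0$ on $[0,r_*)$, so $r^{2n}f$ is increasing by \eqref{id1}. Then $f$ is positive, and bounded away from zero on $[r_*/2,r_*)$. By \eqref{F}, $F(r)\to-\infty$ as $r\to r_*$, which is a contradiction.

\subsection{The profile and the wave}

Set
\[
\delta:=\varpi_0(R),\qquad \varpi_\e:=\max\{\varpi_0-\delta,0\},\qquad \lambda:=\mu-\delta/2,
\]
and let $\Omega$ be the angular velocity of $\varpi_\e$. On $\supp\varpi_\e'=[0,R]$ we have $\Omega=\Omega_0-\delta/2$, and so $\Omega-\lambda=\Omega_0-\mu>0$. The potential \eqref{V} of the pair $(\varpi_\e,\lambda)$ is therefore $V\mathbf 1_{[0,R]}$, and for this potential $F(\infty)=F(R)=0$. Lemma \ref{l:reduction} gives a solution $h\in C^\infty([0,R])$ of \eqref{hneq}. Since $f(0)=1$, the product $h\varpi_\e'$ is nonzero for small $r>0$.

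\subsection{The distance to $\varpi_0$}

Evaluate \eqref{hneq} at a point $r_0\in[0,R]$ where $|h|$ is largest. Using $0\leq K_n\leq K_1$ and \eqref{K1}, we get
\[
\big(\Omega(r_0)-\lambda\big)|h(r_0)|\leq\frac1n\,\Omega(r_0)\,|h(r_0)| .
\]
Hence $\lambda\geq(1-\frac1n)\Omega(r_0)>0$, which means that $\delta<2\mu$.

The difference $\varpi_0-\varpi_\e=\min\{\varpi_0,\delta\}$ takes values in $[0,\delta]$. Its Lipschitz constant is at most $\delta$, because $|\varpi_0'|\leq\varpi_0$. Its increment between $r$ and $s$ is thus at most $\delta\min\{1,|r-s|\}\leq\delta|r-s|^\alpha$, and
\[
\|\varpi_0-\varpi_\e\|_{C^\alpha}\leq2\delta<4\mu\leq\e .
\]
This proves Theorem \ref{main}.\qed

\section{A plateau on a prescribed interval}\label{s:plateau}

\subsection{An equation for $\lambda$}

Let $\varpi=\varpi_\chi$, where $\chi$ is either $\mathbf 1_S$ or a smooth function vanishing exactly on $[a,b]$. Then $\supp\varpi'=S$. By \eqref{Omega}, $\Omega$ is positive, Lipschitz and strictly decreasing. For
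\[
\lambda\in J:=(\Omega(b),\Omega(a)),
\]
let $V_\lambda$ be given by \eqref{V}, and let $f_\lambda$, $F_\lambda$ be the corresponding functions. Thus $V_\lambda\geq0$ on $[0,a]$, $V_\lambda=0$ on $(a,b)$ and $V_\lambda\leq0$ on $[b,\infty)$. The map $\lambda\mapsto V_\lambda$ is continuous from $J$ to $L^1(0,\infty)$. By Lemma \ref{l:volterra},
\[
D(\lambda):=F_\lambda(\infty)
\]
is continuous on $J$. We shall show that it changes sign.

\begin{lemma}\label{l:sign}
If $f_\lambda(r_0)F_\lambda(r_0)>0$ for some $r_0\geq b$, then $D(\lambda)$ is nonzero and has the sign of $F_\lambda(r_0)$. If $D(\lambda)=0$, then $f_\lambda=O(r^{-2n})$ at infinity.
\end{lemma}

\begin{proof}
Suppose that both values are positive; the negative case is symmetric. As long as $f_\lambda$ and $F_\lambda$ stay positive, $r^{2n}f_\lambda$ and $F_\lambda$ are non-decreasing, by \eqref{id1} and \eqref{F}. So they stay positive on $[r_0,\infty)$, and $D(\lambda)\geq F_\lambda(r_0)$. If $D(\lambda)=0$, it follows that $f_\lambda F_\lambda\leq0$ on $[b,\infty)$. Then $(r^{2n}f_\lambda)^2$ is non-increasing there, by \eqref{id1}.
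\end{proof}

\subsection{The two ends of $J$}

In this subsection $\chi=\mathbf 1_S$. As $\Omega$ is Lipschitz and $\varpi_0'(a),\varpi_0'(b)<0$, monotone convergence gives, for every $d>b$,
\begin{equation}\label{diverge}
\lim_{\lambda\uparrow\Omega(a)}\int_0^as^{2n}V_\lambda\,ds=\infty,\qquad
\lim_{\lambda\downarrow\Omega(b)}\int_b^d|V_\lambda|\,ds=\infty .
\end{equation}
For the endpoint $\lambda=\Omega(b)$, the potential $V_\lambda$ is still bounded on $[0,b)$, so $f_\lambda$ and $F_\lambda$ are defined on $[0,b]$.

\begin{lemma}\label{l:sturm}
If $\lambda=\Omega(r_*)$ with $r_*\in(a,b]$, then $f_\lambda>0$ on $[0,r_*]$.
\end{lemma}

\begin{proof}
This is a Sturm comparison with the mode $n=1$. Let $\psi=r^nf_\lambda$ and $\phi=r(\Omega-\lambda)$. By \eqref{id2} and the relation $r\Omega'=\varpi-2\Omega$, we have, almost everywhere in $(0,b)$,
\[
(r\psi')'-\frac{n^2}r\psi=-V_\lambda\psi,\qquad (r\phi')'-\frac1r\phi=r\varpi'=-V_\lambda\phi .
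\]
Hence $\big(r(\psi'\phi-\psi\phi')\big)'=(n^2-1)\psi\phi/r$. If $f_\lambda$ had a first zero $r_0\in(0,r_*]$, integration would give
\[
r_0\,\psi'(r_0)\,\phi(r_0)=(n^2-1)\int_0^{r_0}\frac{\psi\phi}{r}\,dr>0 .
\]
This is impossible, since $\psi'(r_0)\leq0\leq\phi(r_0)$.
\end{proof}

\begin{lemma}\label{l:ends}
We have $D(\lambda)<0$ for $\lambda\in J$ near $\Omega(a)$, and $D(\lambda)>0$ for $\lambda\in J$ near $\Omega(b)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:sturm} and \eqref{id2}, $f_\lambda$ is positive and decreasing on $[0,a]$. For $r\in[a,b]$, \eqref{id2} then gives $f_\lambda'(r)\leq-b^{-2n-1}f_\lambda(a)\int_0^as^{2n}V_\lambda\,ds<0$. Therefore
\[
f_\lambda(b)\leq f_\lambda(a)\Big(1-\frac{b-a}{b^{2n+1}}\int_0^as^{2n}V_\lambda\,ds\Big),
\]
which is negative for $\lambda$ near $\Omega(a)$, by \eqref{diverge}. By \eqref{id1}, $F_\lambda(b)=f_\lambda(b)+\frac b{2n}f_\lambda'(b)$ is negative too. Lemma \ref{l:sign} yields $D(\lambda)<0$.

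Now let $\lambda\downarrow\Omega(b)$. Then $V_\lambda\to V_{\Omega(b)}$ in $L^1(0,b)$. By Lemmas \ref{l:volterra} and \ref{l:sturm}, there are $m,M>0$ such that $f_\lambda(b)\geq2m$ and $F_\lambda(b)\geq-M$ for all $\lambda$ near $\Omega(b)$. Define $d>b$ by $M(d^{2n}-b^{2n})=mb^{2n}$. As long as $f_\lambda$ stays positive in $[b,d]$, the function $F_\lambda$ is non-decreasing, and \eqref{id1} gives
\[
r^{2n}f_\lambda(r)\geq2mb^{2n}-M(r^{2n}-b^{2n})\geq mb^{2n}.
\]
So $f_\lambda\geq m(b/d)^{2n}$ on all of $[b,d]$, and
\[
F_\lambda(d)\geq-M+\frac m{2n}\Big(\frac bd\Big)^{2n}\int_b^d|V_\lambda|\,ds .
\]
By \eqref{diverge}, this is positive for $\lambda$ near $\Omega(b)$. Lemma \ref{l:sign} yields $D(\lambda)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{plateau}}

(1) By Lemma \ref{l:ends}, there are $\lambda_-<\lambda_+$ in $J$ with $D(\lambda_-)>0>D(\lambda_+)$. So $D$ has a zero between them. Lemma \ref{l:reduction} provides $h\in C^\infty(S)$, which is non-trivial because $f_\lambda(0)=1$. Its decay follows from Lemma \ref{l:sign}.

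(2) Take smooth $\chi_j:[0,\infty)\to[0,1]$ that vanish exactly on $[a,b]$ and equal $1$ outside $[a-1/j,b+1/j]$. A superscript $j$ will denote the objects associated with $\chi_j$. As $j\to\infty$, $\chi_j\varpi_0'\to\mathbf 1_S\varpi_0'$ in $L^1$, and hence $\Omega^j\to\Omega$ uniformly. It follows that $[\lambda_-,\lambda_+]\subset J^j$ for large $j$, and that $V^j_{\lambda_\pm}\to V_{\lambda_\pm}$ in $L^1$. By Lemma \ref{l:volterra}, $D^j(\lambda_-)>0>D^j(\lambda_+)$ for large $j$, and we conclude as in (1).\qed

\begin{remark}
This section uses only that $\varpi_0$ is a smooth profile with $\varpi_0'<0$ on $(0,\infty)$. Theorem \ref{plateau} therefore holds for every such profile, for instance $e^{-r^2}$.
\end{remark}

\section*{Appendix}

We verify \eqref{hneq} and \eqref{K1}. Let $W(r)$ be bounded and $O(r^{-3})$ at infinity, as $h\varpi'$ is in both theorems. For points $\mathbf x,\mathbf y$ with polar coordinates $(r,\theta)$ and $(s,\beta)$, $r\neq s$, we have
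\[
\log|\mathbf x-\mathbf y|=\log\max\{r,s\}-\sum_{k\geq1}\frac1k\min\Big\{\frac rs,\frac sr\Big\}^k\cos k(\theta-\beta).
\]
The stream function $\Psi=\frac1{2\pi}\log|\cdot|*(W\cos n\theta)$ is therefore
\[
\Psi=-\frac{\cos n\theta}{2n}\int_0^\infty\min\Big\{\frac rs,\frac sr\Big\}^nW(s)\,s\,ds
=-\frac{r\cos n\theta}{n}\int_0^\infty K_n\Big(\frac rs\Big)W(s)\,ds,
\]
and the radial velocity is $-r^{-1}\partial_\theta\Psi=-\sin n\theta\int_0^\infty K_n(r/s)W(s)\,ds$. For $w=W\cos(n(\theta-\lambda t))$, the left-hand side of \eqref{linear} thus equals
\[
n\sin\big(n(\theta-\lambda t)\big)\Big[(\lambda-\Omega)W-\frac{\varpi'}n\int_0^\infty K_n\Big(\frac rs\Big)W(s)\,ds\Big].
\]
When $W=h\varpi'$, the bracket is $\varpi'$ times the left-hand side of \eqref{hneq}.

Finally, $K_1(r/s)=\frac12\min\{1,s^2/r^2\}$ and $\varpi(\infty)=0$. An integration by parts gives
\[
\int_0^\infty|\varpi'(s)|K_1\Big(\frac rs\Big)ds=-\frac1{2r^2}\int_0^rs^2\varpi'(s)\,ds+\frac{\varpi(r)}2=\Omega(r),
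\]
which is \eqref{K1}.

\end{document}
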